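\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Om}{\Omega}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Lp}{\mathcal L_p}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Remainder terms in the sharp Hardy inequality]
{Remainder terms in the sharp Hardy inequality on Carnot-Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
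Let $X$ be a system of smooth vector fields satisfying H\"ormander's
condition, and let $G$ be a fundamental solution of the associated
$p$-Laplacian. For every $0<q<\infty$ we determine all measures $\mu$ for which
\[
\Big(\int|\vp|^q\,d\mu\Big)^{p/q}\le C\Big(\int|X\vp|^p
-\Big(\frac{p-1}{p}\Big)^p\int|\vp|^p\,\frac{|XG|^p}{G^p}\Big)
\]
holds in a bounded neighborhood of the pole. They are the measures which
satisfy the ordinary trace inequality and one explicit logarithmic
condition at the pole. For $q=p$ we also compute the limiting best constant
at the pole for a large class of measures. No bound on $XG$ is assumed, and
the results have a version for every $1<p<\infty$. They strengthen the sharp
Hardy inequality and the trace theorem of Danielli, Garofalo and Phuc.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p<n$ the constant in Hardy's inequality
\begin{equation}\label{h}
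\int_{\Rn}|D\vp|^p\,dy\ \ge\ \Big(\frac{n-p}{p}\Big)^p
\int_{\Rn}\frac{|\vp|^p}{|y|^p}\,dy,\qquad \vp\in C_0^\infty(\Rn),
\end{equation}
cannot be increased, and yet no nonzero function gives equality. Brezis and
V\'azquez \cite{BV} found that for $p=2$, on a bounded domain, the
difference of the two sides controls $\|\vp\|_{L^q}^2$ for every
$q<\frac{2n}{n-2}$. They asked how far such improvements can be carried.

In this paper we study that question for a system
$X=\{X_1,\dots,X_m\}$ of smooth vector fields on $\Rn$, $n\ge2$, satisfying
H\"ormander's finite rank condition. We write $d$ for the
Carnot-Carath\'eodory distance, $Q(x)$ for the homogeneous dimension at $x$,
and $\Lp$ for the $p$-Laplacian of $X$. In this setting Danielli, Garofalo
and Phuc \cite{DGP} treated two inequalities. The first is the trace inequality
\begin{equation}\label{tr}
\int_D|\vp|^p\,V\,dy\ \le\ C\int_D|X\vp|^p\,dy,\qquad\vp\in C_0^\infty(D).
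\end{equation}
When $\Rn\setminus D$ is uniformly $(X,p)$-fat, they characterized
\eqref{tr} by a capacitary condition on Whitney balls
\cite[Theorem 4.3]{DGP}. The second, which they single out as their main
result \cite[Theorem 5.1]{DGP} (see also \cite{DGP2}), is a sharp form of
\eqref{h}. Let $1<p<Q(x)$ and let $G$ be a fundamental solution of $\Lp$
with pole at $x$. Their theorem says that the \emph{deficit}
\begin{equation}\label{I}
I(\vp)=\int|X\vp|^p\,dy-\Big(\frac{p-1}{p}\Big)^p
\int|\vp|^p\,\frac{|XG|^p}{G^p}\,dy
\end{equation}
is nonnegative for $\vp$ supported in a small superlevel set
$\Om=\{G>a\}$. It is stated under a pointwise hypothesis on $XG$, and the
constant is asserted to be optimal when the Nagel-Stein-Wainger polynomial
at $x$ is a monomial.

Our aim is to replace $I(\vp)\ge0$ by all possible inequalities of the form
\begin{equation}\label{rem}
\Big(\int_D|\vp|^q\,d\mu\Big)^{p/q}\ \le\ C\,I(\vp),
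\qquad \vp\in C_0^\infty(D),
\end{equation}
where $x\in D\subset\Om$. Equivalently, we want the trace theorem with the
full Hardy term subtracted from the right-hand side. For $q\ge p$ the answer
is that \eqref{rem} holds if and only if
\begin{equation}\label{c1}
\sup_{K\subset D\ {\rm compact}}\ \frac{\mu(K)^{p/q}}{{\rm cap}_p(K,D)}<\infty
\end{equation}
and
\begin{equation}\label{c2}
\limsup_{r\to0}\ \log\frac1r\
\Big(\int_{B(x,r)}d(x,y)^{(p-Q(x))q/p}\,d\mu(y)\Big)^{p/q}<\infty ,
\end{equation}
see Corollary \ref{C:metric}. Condition \eqref{c1} is Maz'ya's condition
for the ordinary trace inequality, so \eqref{c2} is the exact price of
subtracting the Hardy term. Nothing is assumed about $XG$, about the
Nagel-Stein-Wainger polynomial, or about $\partial D$.

This criterion is a special case of Theorem \ref{T:crit}, which covers all
$1<p<\infty$ and all $0<q<\infty$, and which also allows one to subtract
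potentials larger than the Hardy potential. Among its consequences are a
Hardy-Sobolev inequality with the critical exponent and the optimal
logarithm (Corollary \ref{C:HS}), and a characterization of the bounded
weights in gradient remainders (Corollary \ref{C:grad}). In Theorem
\ref{T:sharp} we take $q=p$ and find the limit of the best constant in
\eqref{rem} as the domain shrinks to $x$.

All of this rests on one estimate. Let $\vp^*$ be the $L^p$ mean of $\vp$
over the level sets of $G$, taken with respect to the flux. We prove in
Theorem \ref{T:main} that, for every $\lambda>1$,
\begin{equation}\label{key}
\int|X(|\vp|-\lambda\vp^*)_+|^p\,dy\ \le\ C_\lambda\,I(\vp).
\end{equation}
Since also $I(\vp^*)\le I(\vp)$, a remainder inequality holds on $\Om$
exactly when it holds for functions of $G$ and, for all functions, with the
Hardy term omitted.

We now describe the closest earlier work. In $\Rn$, particular remainders
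with optimal logarithmic factors were found in \cite{ACR}, \cite{FT},
\cite{BFT} and, for the critical Sobolev norm and general $p$, by Gkikas
and Psaradakis \cite{GP}. For $p=2$, Ghoussoub and Moradifam \cite{GM}
characterized the radial weights through an ordinary differential equation,
and Cowan \cite{Co} described general weights through an elliptic equation.
Das and Pinchover \cite{DaP} characterized the weights of a nonnegative
quasilinear functional by a capacity built from that same functional. In
contrast, \eqref{c1} and \eqref{c2} involve only the usual capacity and an
integral. To our knowledge this criterion is new for $p\ne2$ even in $\Rn$.
The other results of \cite{DGP} were sharpened in \cite{KLT} and \cite{LS},
which concern the Dirichlet integral itself.

For $p=2$ in $\Rn$ it is standard to split a function into its spherical
mean and the rest, see \cite{VZ}, \cite{FT}, \cite{EF}, and doubly dyadic
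shells like ours occur in \cite{So}. That method depends on orthogonality,
for which \eqref{key} is a nonlinear substitute. We borrow the ground state
representation from \cite{PTT} and the use of the flux from \cite{DeP}. The
bare inequality $I\ge0$ and the optimality of its constant follow by the
methods of \cite{Dam} and \cite{DeP}, and we do not claim them as new. The
singular set is a single point throughout, and we do not find best constants
for $q\ne p$.

\section{Preliminaries}\label{S:pre}

Throughout, $1<p<\infty$, $\gamma=\frac{p-1}{p}$ and
$\mathcal A(\xi)=|\xi|^{p-2}\xi$. We fix a bounded open set $\Om\subset\Rn$
and a point $x\in\Om$, and write $d_x=d(x,\cdot)$. A constant is called
\emph{structural} if it depends only on $p$, on $X$ and on a compact
neighborhood of $\overline\Om$. The symbol $\approx$ denotes two-sided
comparability, and $z_E$ is the Lebesgue average of $z$ over $E$.

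Let $\Lambda(y,r)=\sum_I|a_I(y)|r^{d(I)}$ be the Nagel-Stein-Wainger
polynomial. Its lowest degree is $Q(y)\ge n$. By \cite{NSW} there is a
structural $R_0>0$ such that $|B(y,r)|\approx\Lambda(y,r)$ for $y$ near
$\overline\Om$ and $r\le R_0$. For such balls Lebesgue measure is therefore
doubling, and
\begin{equation}\label{rd}
|B(y,\ve r)|\le C\ve^n|B(y,r)|,\qquad 0<\ve\le1 .
\end{equation}
These balls are connected and relatively compact, and they support Jerison's
inequality \cite{J}
\begin{equation}\label{poi}
\int_{B(y,r)}|z-z_{B(y,r)}|^k\le Cr^k\int_{B(y,r)}|Xz|^k,\qquad k\in\{1,p\}.
\end{equation}

We denote by $S^{1,p}$ the space of $z\in L^p$ with $Xz\in L^p$. The usual
chain rule holds in it, $Xz=0$ a.e.\ on each level set of $z$, and
$|Xd_x|\le1$ a.e. A continuous, compactly supported $z\in S^{1,p}$ is the
limit of its mollifications, both uniformly and in $S^{1,p}$. See \cite{GN1}
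and \cite{GN2} for these facts. For an open set $D$ with $x\in D\subset\Om$ we put
\[
\F(D)=\{\vp\in S^{1,p}(D)\cap C(D):\ \supp\vp\ \text{is a compact subset of }
D\setminus\{x\}\}.
\]

A function $w\in S^{1,p}_{\rm loc}$ is $\Lp$-harmonic if
$\int\mathcal A(Xw)\cdot X\eta=0$ for all test functions $\eta$. By
\cite{CDG1} such functions are continuous and obey the maximum principle.
If $w>0$ is $\Lp$-harmonic in $B(y,10r)$, $r\le R_0/10$, then Harnack's
inequality $\sup_{B(y,r)}w\le C\inf_{B(y,r)}w$ holds.

We need the Poincar\'e and Harnack inequalities on annuli. The argument is
known, compare \cite{Ko}, and we include it because it is short.

\begin{lemma}\label{L:ann}
There are structural constants $\ve\in(0,\frac18)$ and $C$ such that, for
$0<r\le R_0/20$, the sets $A_r=\{r\le d_x\le2r\}$ and
$A_r^*=\{\ve r<d_x<5r\}$ have the following properties.
\begin{itemize}
\item[(i)] $\int_{A_r}|z-z_{A_r}|^p\le Cr^p\int_{A_r^*}|Xz|^p$ for all
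$z\in S^{1,p}(A_r^*)$.
\item[(ii)] $\sup_{A_r^*}w\le C\inf_{A_r^*}w$ for all positive
$\Lp$-harmonic functions $w$ in $B(x,20r)\setminus\{x\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that, for small $\ve$, the set $A_r$ lies in one component of
$O=\{2\ve r<d_x<4r\}$. Suppose that $y,y'\in A_r$ lie in different
components, and let $O_1$ be the one containing $y$. Put
$z=\min\{1,(d_x-3\ve r)_+/(\ve r)\}$ on $O_1$, and $z=0$ on the rest of
$B(x,4r)$. Then $z=1$ on $B(y,r/2)$, $z=0$ on $B(y',r/2)$, and
$|Xz|\le(\ve r)^{-1}\chi_{B(x,5\ve r)}$. From \eqref{poi} with $k=1$,
doubling and \eqref{rd} we get $1\le C\ve^{n-1}$, which fails for small $\ve$.

Fix such an $\ve$. By doubling, the component containing $A_r$ is covered by
a bounded number of balls $B_i$ of radius $\ve r/20$ centered in it, and
$10B_i\subset A_r^*$. By connectedness any two of these balls are joined by
a chain of the $B_i$ in which consecutive balls meet. If $B_i$ meets $B_j$,
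then $B_j\subset3B_i$. Applying \eqref{poi} to the balls $3B_i$ along such
chains gives (i). Harnack's inequality along the chains gives
$\sup_{A_r}w\le C\inf_{A_r}w$. This implies (ii), since $A_r^*$ is covered
by a bounded chain of overlapping annuli $A_{r'}$ with $r'\le5r/2$.
\end{proof}

\begin{definition}\label{D:G}
Let $a>0$. A \emph{singular solution} in $\Om$ is an $\Lp$-harmonic function
$G:\Om\setminus\{x\}\to J$ which tends to $a$ at $\partial\Om$, where either
\begin{itemize}
\item[(a)] $J=(a,\infty)$ and $G(y)\to\infty$ as $y\to x$, or
\item[(b)] $J=(0,a)$ and $G(y)\to0$ as $y\to x$.
\end{itemize}
In both cases we put $h=|\log(G/a)|$ and $g=|Xh|=|XG|/G$.
\end{definition}

Singular solutions exist for every $p$ and $x$. Indeed, let $\Gamma$ be a
Green function of $\Lp$ with pole $x$ in some bounded domain. Then
$\Gamma(x)=\infty$ precisely when $p\le Q(x)$, see \cite{CDG3} and \cite{BBL}.
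For $p\le Q(x)$ one takes $G=\Gamma$ on a relatively compact set
$\Om=\{\Gamma>a\}$. For $p>Q(x)$ one takes $G=\Gamma(x)-\Gamma$ on a
relatively compact set $\Om=\{G<a\}$. If $p<Q(x)$, then by
\cite[Theorem 7.2]{CDG3} we have near $x$
\begin{equation}\label{size}
\Gamma\approx\Big(\frac{d_x^p}{\Lambda(x,d_x)}\Big)^{\frac1{p-1}}
\approx d_x^{-\nu},\qquad\nu=\frac{Q(x)-p}{p-1}.
\end{equation}

To compare with \cite{DGP}, let $E(r)=(\Lambda(x,r)/r^p)^{1/(p-1)}$ and
define $\rho_x$ by $E(\rho_x)=1/\Gamma$. The ball $B_X(x,R)=\{\rho_x<R\}$ of
\cite[Theorem 5.1]{DGP} is our $\Om$ with $a=1/E(R)$. The weight in that
theorem is the $p$-th power of
\begin{equation}\label{dict}
\frac{E'(\rho_x)}{E(\rho_x)}\,|X\rho_x|=g .
\end{equation}

From now on $G$ is a fixed singular solution. Preimages under $G$ of compact
subsets of $J$ are compact in $\Om\setminus\{x\}$, and the sets
$\Om_\sigma=\{x\}\cup\{h>\sigma\}$ shrink to $x$ as $\sigma\to\infty$.
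Testing the equation with $\zeta(G)$, $\zeta\in C_0^\infty(J)$, gives
$\int\zeta'(G)|XG|^p=0$. Hence the image of $|XG|^pdy$ under $G$ is a
multiple of Lebesgue measure. This multiple is positive because $G$ is not
constant near $x$. We multiply $G$ by a constant, which changes neither $h$
nor $g$, so that
\begin{equation}\label{flux}
\int_\Om\zeta(G)\,|XG|^p\,dy=\int_J\zeta(t)\,dt
\qquad\text{for all Borel }\zeta\ge0 .
\end{equation}

We call $f(G)$ \emph{radial} if $f\in W^{1,p}(J)$ has compact support. By
\eqref{flux} and approximation, such a function belongs to $\F(\Om)$ and
$\int|Xf(G)|^p=\int_J|f'|^p$. For a function $\Phi\ge0$ on $\Om$ we define
$\av\Phi$ on $J$ by
\[
\int_\Om\zeta(G)\,\Phi\,|XG|^p\,dy=\int_J\zeta\,\av\Phi\,dt
\qquad\text{for all Borel }\zeta\ge0.
\]
By \eqref{flux} this is a conditional expectation. In particular $\av1=1$,
$\av{\zeta(G)\Phi}=\zeta\av\Phi$, and H\"older's inequality holds for
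$\av\cdot$ at almost every $t$.

\section{Radial means and the Hardy deficit}\label{S:rad}

We first introduce the radial mean of a function.

\begin{lemma}\label{L:mean}
Let $\vp\in\F(\Om)$ and $f=\av{|\vp|^p}^{1/p}$. Then $\vp^*=f(G)$ is radial,
$\supp f\subset G(\supp\vp)$, and $\int|X\vp^*|^p\le\int|X\vp|^p$.
\end{lemma}

\begin{proof}
Let $\Theta=|X\vp|/|XG|$ where $XG\ne0$, and $\Theta=0$ elsewhere. Then
$\int_J\av{\Theta^p}\le\int|X\vp|^p$. Testing the equation with
$\zeta(G)|\vp|^p$, $\zeta\in C_0^\infty(J)$, gives
\[
\int_J\zeta'f^p\,dt=-\int\zeta(G)\,\mathcal A(XG)\cdot X|\vp|^p .
\]
Hence $f^p$ is absolutely continuous and
\[
|(f^p)'|\le p\av{|\vp|^{p-1}\Theta}\le pf^{p-1}\av{\Theta^p}^{1/p}.
\]
Differentiating $(f^p+\ve)^{1/p}$ and letting $\ve\to0$, we find
$f\in W^{1,p}(J)$ and $|f'|^p\le\av{\Theta^p}$. The assertion about the
support is clear.
\end{proof}

Our argument applies to a whole class of potentials. Let $\omega$ be a
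positive function on $J\cup\{a\}$ such that $\omega$ and
$|\omega'|^{p-2}\omega'$ are of class $C^1$. We assume that, for some $M\ge1$,
\begin{equation}\label{om}
U:=-\omega^{1-p}\big(|\omega'|^{p-2}\omega'\big)'\ge0,
\qquad |t\,\omega'(t)|\le M\omega(t),
\end{equation}
and we put
\[
u=\omega(G),\qquad
I_\omega(\vp)=\int|X\vp|^p-\int U(G)\,|XG|^p\,|\vp|^p .
\]
The choice $\omega=t^\gamma$ gives $U=\gamma^pt^{-p}$ and $I_\omega=I$.
The radial mean preserves the second integral in $I_\omega$, so Lemma
\ref{L:mean} yields
\begin{equation}\label{PS}
I_\omega(\vp^*)\le I_\omega(\vp).
\end{equation}

\begin{remark}\label{R:U}
Let $U\ge0$ be continuous, and suppose that $\int(|f'|^p-U|f|^p)\,dt\ge0$
for all test functions $f$ on an interval which extends $J$ beyond $a$. Then
$U$ arises as in \eqref{om}. Indeed, the Euler equation has a positive
solution $\omega$ on the larger interval \cite{DR}. It is concave, and this
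bounds $t\omega'/\omega$ on $J$.
\end{remark}

We use the notation
\[
\mathcal R(\xi,\eta)=|\xi+\eta|^p-|\xi|^p-p\,\mathcal A(\xi)\cdot\eta,
\qquad e(\alpha,\beta)=\alpha^2(\alpha+\beta)^{p-2},\quad e(0,0)=0 .
\]
Taylor's formula gives $\mathcal R(\xi,\eta)\approx e(|\eta|,|\xi|)$, with
constants depending only on $p$. We also set $k=\min\{1,p/2\}$. Formula
\eqref{gs} below is the ground state representation of \cite{PTT}.

\begin{lemma}\label{L:gs}
Let $\vp\in\F(\Om)$, $v=|\vp|/u$ and $\E(v)=e(|Xv|,v|Xu|/u)$. Then
\begin{equation}\label{gs}
I_\omega(\vp)=\int\mathcal R(vXu,uXv)\approx\int u^p\,\E(v).
\end{equation}
Moreover, if $0\le z\le v$ and $\ve>0$, then a.e.\ on $\{v>0\}$
\begin{equation}\label{pt}
\Big(\frac zv\Big)^{p(1-k)}|Xv|^p\le C(p,M,\ve)\,\E(v)+\ve\,z^pg^p .
\end{equation}
\end{lemma}

\begin{proof}
Testing the equation for $G$ with $|\omega'(G)|^{p-2}\omega'(G)\eta$ shows that
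\[
\int\mathcal A(Xu)\cdot X\eta=\int U(G)|XG|^pu^{p-1}\eta,\qquad\eta\in\F(\Om).
\]
The choice $\eta=uv^p$ gives \eqref{gs}.

If $p\ge2$, then $k=1$ and $|Xv|^p\le\E(v)$, so \eqref{pt} holds. Let $p<2$.
Since $|Xu|/u\le Mg$, we have $\E(v)\ge c\,e(|Xv|,vg)$. Where $|Xv|\ge vg$
this is at least $c|Xv|^p$, and \eqref{pt} follows. Where $|Xv|<vg$ it is at
least $c|Xv|^2(vg)^{p-2}$. There we write the left-hand side of \eqref{pt} as
\[
\big(|Xv|^2(vg)^{p-2}\big)^{p/2}\,(z^pg^p)^{1-p/2}
\]
and use Young's inequality.
\end{proof}

The next lemma takes the place of a pointwise bound on $XG$.

\begin{lemma}\label{L:loc}
Let $\sigma,L>0$, and let $\zeta\in S^{1,p}(\Om)\cap C(\Om)$ have compact
support in $\Om$. If $h\ge\sigma-L$ on $\supp\zeta\setminus\{x\}$, then
\[
\int_{\{h<\sigma\}}|\zeta|^pg^p\le C(p,L)\int_{\{h<\sigma\}}|X\zeta|^p .
\]
\end{lemma}

\begin{proof}
Let $t\in J$ satisfy $|\log(t/a)|=\sigma$. The function
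$|\zeta|^p|G-t|\chi_{\{h<\sigma\}}$ belongs to $\F(\Om)$. Using it as a test
function, and then H\"older's inequality, we obtain
\[
\int_{\{h<\sigma\}}|\zeta|^p|XG|^p\le p^p\int_{\{h<\sigma\}}|G-t|^p|X\zeta|^p .
\]
It remains to note that $e^{-L}\le G/t\le e^L$ on $\supp\zeta\cap\{h<\sigma\}$.
\end{proof}

Choose $r_0\le R_0/20$ with $B(x,20r_0)\subset\Om$, and an integer $i_0$
with $\{h\ge i_0\}\subset B(x,r_0)$. In the rest of this section constants
may depend on $i_0$, on $M$, and on the structural constants.

We now prove a weighted Hardy inequality for functions which vanish on a
fixed portion of each level set of $G$. It fails for general functions when
$\omega=t^\gamma$.

\begin{lemma}\label{L:gap}
Let $0<\theta<1$. If $z\in\F(\Om)$ and $\av{\chi_{\{z\ne0\}}}\le\theta$ a.e.\
in $J$, then
\[
\int u^p|z|^pg^p\le\frac{C}{1-\theta}\int u^p|Xz|^p .
\]
\end{lemma}

\begin{proof}
Let $\Sigma_i=\{i\le h\le i+1\}$, $i=0,1,2,\dots$. We claim that, for some $L$
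independent of $i$,
\begin{equation}\label{band}
\int_{\Sigma_i}|z|^pg^p\le\frac{C}{1-\theta}\int_{\{|h-i|\le L\}}|Xz|^p .
\end{equation}
By \eqref{om}, $\log u$ is an $M$-Lipschitz function of $h$. Thus $u$ is
comparable to a constant $u_i$ on $\{|h-i|\le L\}$, and the lemma follows by
multiplying \eqref{band} by $u_i^p$ and summing.

For $i<i_0$, \eqref{band} is Lemma \ref{L:loc} with $\zeta=z$ and
$\sigma=i+1$, provided $L\ge i_0$. Let $i\ge i_0$, and put
$r=\max_{\Sigma_i}d_x\le r_0$. The set $\Sigma_i$ meets $A_r$. Hence Lemma
\ref{L:ann}(ii), applied to $G$, gives $|h-i|\le L$ on $A_r^*$. Since
$h\to\infty$ at $x$, the maximum principle for $G$ then gives $h\ge i-L$ on
$\{0<d_x\le2r\}$.

Let $\eta=\min\{1,(2-d_x/r)_+\}$ and $b=z_{A_r}$. Then $\eta=1$ on $\Sigma_i$
and $|X\eta|\le r^{-1}\chi_{A_r}$. We apply Lemma \ref{L:loc} with
$\zeta=\eta(z-b)$ and $\sigma=i+1$, and then Lemma \ref{L:ann}(i). This gives
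\begin{align*}
\int_{\Sigma_i}|z-b|^pg^p
&\le C\int_{\{i-L\le h\le i+1\}}|Xz|^p+\frac C{r^p}\int_{A_r}|z-b|^p\\
&\le C\int_{\{|h-i|\le L\}}|Xz|^p .
\end{align*}
Finally, the assumption on $z$ implies
\[
(1-\theta)\,|b|^p\int_{\Sigma_i}g^p\le|b|^p\int_{\Sigma_i\cap\{z=0\}}g^p
\le\int_{\Sigma_i}|z-b|^pg^p .
\]
The last two displays prove \eqref{band}.
\end{proof}

We can now prove the estimate on which the paper rests.

\begin{theorem}\label{T:main}
Let $1<p<\infty$, let $G$ be a singular solution in $\Om$, and let $\omega$
satisfy \eqref{om}. For every $\lambda>1$ there is a constant $C_\lambda$,
depending on $\omega$ only through $M$, such that
\[
\int_\Om|X(|\vp|-\lambda\vp^*)_+|^p\le C_\lambda\,I_\omega(\vp),
\qquad\vp\in\F(\Om).
\]
\end{theorem}

\begin{proof}
Let $v=|\vp|/u$, $v^*=\vp^*/u$ and $K=\sqrt\lambda$. By \eqref{gs} and
\eqref{PS},
\begin{equation}\label{both}
\int u^p\big(\E(v)+\E(v^*)\big)\le C\,I_\omega(\vp).
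\end{equation}
Define
\[
z=v\Big(1-\frac{Kv^*}{v}\Big)^{1/k}\quad\text{on }\{v>Kv^*\},
\qquad z=0\quad\text{elsewhere}.
\]
On $\{v>Kv^*\}$ the partial derivatives of $z$ with respect to $v$ and $v^*$
are bounded in absolute value by $(K/k)(z/v)^{1-k}$, and $z\le v$. So $z$ is a
Lipschitz function of $(v,v^*)$ and belongs to $\F(\Om)$. Moreover
$|Xz|\le CH$, where
\[
H=\Big(\frac zv\Big)^{1-k}\big(|Xv|+|Xv^*|\big)\,\chi_{\{z>0\}} .
\]
We have $\av{v^p}(G)=(v^*)^p$. Chebyshev's inequality therefore gives
$\av{\chi_{\{z>0\}}}\le K^{-p}<1$, and Lemma \ref{L:gap} yields
\begin{equation}\label{zH}
\int u^pz^pg^p\le C\int u^pH^p .
\end{equation}

Next we estimate $H$. For the term containing $Xv$ we use \eqref{pt}
directly. For the other term we may assume $v^*>0$, since $Xv^*=0$ a.e.\ on
$\{v^*=0\}$. On $\{z>0\}$ we have $v>v^*$, and thus
$z/v\le\min\{z,v^*\}/v^*$. So we can use \eqref{pt} with $v^*$ and
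$\min\{z,v^*\}$ in place of $v$ and $z$. Altogether, for every $\ve>0$,
\[
H^p\le C_\ve\big(\E(v)+\E(v^*)\big)+\ve\,z^pg^p .
\]
We multiply by $u^p$ and integrate. All the integrals are finite, so for small
$\ve$ the last term can be absorbed by means of \eqref{zH}. In view of
\eqref{both}, this gives
\begin{equation}\label{Hz}
\int u^p\big(H^p+z^pg^p\big)\le C\,I_\omega(\vp).
\end{equation}

Now $(|\vp|-\lambda\vp^*)_+=u(v-K^2v^*)_+$. Where this function is positive,
we have $z\ge(1-1/K)^{1/k}v$. Consequently its $X$-gradient is bounded there by
\[
u\big(|Xv|+\lambda|Xv^*|+Mvg\big)\le Cu\,(H+zg),
\]
and the theorem follows from \eqref{Hz}.
\end{proof}

Let $\mu$ be a Radon measure on $\Om\setminus\{x\}$, let $0<q<\infty$ and
$\sigma\ge0$. We denote by $\bA(\sigma)$, $\bR(\sigma)$,
$\bT(\sigma)\in[0,\infty]$ the best constants in
\begin{align*}
\|\vp\|_{L^q(\mu)}&\le\bA(\sigma)\,I_\omega(\vp)^{1/p},&&\vp\in\F(\Om_\sigma),\\
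\|\vp\|_{L^q(\mu)}&\le\bR(\sigma)\,I_\omega(\vp)^{1/p},&&\vp\in\F(\Om_\sigma)\text{ radial},\\
\|\vp\|_{L^q(\mu)}&\le\bT(\sigma)\,\|X\vp\|_{L^p},&&\vp\in\F(\Om_\sigma).
\end{align*}
The results of this section are summarized as follows.

\begin{theorem}\label{T:split}
Let $q_1=\min\{q,1\}$. For every $\lambda>1$ one has
$\max\{\bR(\sigma),\bT(\sigma)\}\le\bA(\sigma)$ and
\[
\bA(\sigma)^{q_1}\le\big(\lambda\,\bR(\sigma)\big)^{q_1}
+\big(C_\lambda^{1/p}\,\bT(\sigma)\big)^{q_1},
\]
where $C_\lambda$ does not depend on $\mu$, $q$ or $\sigma$.
\end{theorem}

\begin{proof}
The lower bound holds because $U\ge0$. If $\vp\in\F(\Om_\sigma)$, then
$\vp^*$ and $\psi=(|\vp|-\lambda\vp^*)_+$ belong to $\F(\Om_\sigma)$, and
$|\vp|\le\lambda\vp^*+\psi$. Now apply \eqref{PS} and Theorem \ref{T:main}.
\end{proof}

The same proof works for Lorentz and Orlicz norms, and for any other norm
which is monotone in $|\vp|$.

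\section{Trace inequalities for the Hardy deficit}\label{S:tr}

We now solve the radial problem explicitly. For $s>0$ let $t\in J$ be the
point with $|\log(t/a)|=s$, and put
\[
P(s)=\omega(t)^pt^{1-p},\qquad\tau(s)=\int_0^s\frac{ds'}{P(s')} .
\]
In addition to \eqref{om}, we assume in this section that
\begin{equation}\label{om2}
|t\,\omega'(t)|\ge\omega(t)/M,\qquad\tau(\infty)=\infty .
\end{equation}
The Hardy deficit $I$ satisfies these assumptions, with $P=1$ and
$\tau(s)=s$. For a radial function $uF(h)$ with $F\ge0$, formulas \eqref{gs}
and \eqref{flux} give
\begin{equation}\label{1d}
I_\omega(uF(h))\approx\int_0^\infty P\,e(|F'|,F)\,ds .
\end{equation}
The function $\log P$ is Lipschitz. Hence $P\tau\ge c$ on $[1,\infty)$, that
is, $(\log\tau)'\le C$ there. We write $T_j=\{s:2^j\le\tau(s)<2^{j+1}\}$.

\begin{lemma}\label{L:1d}
Let $j_0$ be an integer with $2^{j_0-1}\ge\tau(2)$.
\begin{itemize}
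\item[(i)] If $uF(h)\ge0$ is radial and $F=0$ where $\tau\le2^{j_0}$, then
\[
\sum_{j\ge j_0}2^{-j}\sup_{T_j}F^p\le C\,I_\omega(uF(h)).
\]
\item[(ii)] For each $j\ge j_0$ there is a Lipschitz function $F_j\ge0$,
supported where $2^{j-1}\le\tau\le2^{j+2}$, such that $F_j=1$ on $T_j$ and
$I_\omega(uF_j(h))\le C2^{-j}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $w=F^{p/2}$. We claim that on every interval $N$ of length one
\begin{equation}\label{unit}
\big(\osc_Nw\big)^2\le CY,\qquad Y=\int_Ne(|F'|,F)\,ds .
\end{equation}
By homogeneity we may assume $\max_NF=1$. Let $N'=N\cap\{F>\frac12\}$. Then
$\osc_Nw\le C\int_{N'}|F'|$. This is clear if $N'=N$, and otherwise the
integral is at least $\frac12$. On $N'$ we have
$e(|F'|,F)\ge c\min\{|F'|^2,|F'|\}$. Thus $\osc_Nw\le C(Y^{1/2}+Y)$, and
\eqref{unit} follows because $\osc_Nw\le1$.

The intervals $[i,i+1]$, $i\in\mathbb N$, which meet $T_j$ lie in
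$T_j^*=\{2^{j-L}\le\tau\le2^{j+L}\}$ for a fixed $L$. On each of them $P$ is
comparable to $P(i)$, so the sum of the numbers $1/P(i)$ is at most $C2^j$.
By \eqref{unit} and the Cauchy-Schwarz inequality,
\[
\big(\osc_{T_j}w\big)^2\le C2^jY_j,\qquad Y_j=\int_{T_j^*}P\,e(|F'|,F)\,ds .
\]
Since $w$ vanishes at the left endpoint of $T_{j_0}$, we get
\[
2^{-j/2}\sup_{T_j}w\le C\sum_{i=j_0}^j2^{(i-j)/2}\,Y_i^{1/2}.
\]
Young's convolution inequality and \eqref{1d} now give (i).

(ii) Let $0\le b\le1$ be a Lipschitz function supported in $[\frac12,4]$ and
equal to $1$ on $[1,2]$. Put $F_j=b(2^{-j}\tau)^2$. Then
$|F_j'|\le CF_j^{1/2}/(2^jP)\le C$. It follows that
$e(|F_j'|,F_j)\le C(2^jP)^{-2}$. Here, for $p<2$, we used
$e(|F_j'|,F_j)\le|F_j'|^2F_j^{p-2}$ where $F_j>0$. Since $ds/P=d\tau$, the
integral in \eqref{1d} is at most $C2^{-j}$.
\end{proof}

The following is our main result.

\begin{theorem}\label{T:crit}
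Let $1<p<\infty$ and $0<q<\infty$. Let $G$ be a singular solution in $\Om$,
and let $\omega$ satisfy \eqref{om} and \eqref{om2}. Let $D$ be open,
$x\in D\subset\Om$, and let $\mu$ be a Radon measure on $D\setminus\{x\}$. Put
\[
\beta_j=2^j\Big(\int_{\{h\in T_j\}}\omega(G)^q\,d\mu\Big)^{p/q},\qquad
\kappa=\begin{cases}\infty,&q\ge p,\\ \frac q{p-q},&q<p.\end{cases}
\]
Then the inequality
\begin{equation}\label{main}
\Big(\int_D|\vp|^q\,d\mu\Big)^{p/q}\le C\,I_\omega(\vp),\qquad\vp\in\F(D),
\end{equation}
holds for some $C$ if and only if both of the following conditions hold.
\begin{itemize}
\item[(i)] $\|\vp\|_{L^q(\mu)}\le C\|X\vp\|_{L^p}$ for all $\vp\in\F(D)$.
\item[(ii)] $(\beta_j)_{j\ge j_0}\in\ell^\kappa$ for some $j_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $j_0$ so large that Lemma \ref{L:1d} applies and
$\{\tau(h)\ge2^{j_0-1}\}\subset D$. Each $\beta_j$ with $j\ge j_0$ is finite,
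so (ii) does not depend on this choice.

Suppose that \eqref{main} holds. Then so does (i), because $U\ge0$. Let
$(c_j)_{j\ge j_0}$ be a nonnegative, finitely supported sequence whose
support lies in one residue class modulo $3$. The corresponding functions
$F_j$ do not overlap. Inserting $\vp=u\sum_j(2^jc_j)^{1/p}F_j(h)$ in
\eqref{main} gives
\[
\Big(\sum_j(c_j\beta_j)^{q/p}\Big)^{p/q}\le C\sum_jc_j .
\]
For $q\ge p$ we test with a single index. For $q<p$ we take
$c_j=\beta_j^{\kappa}$ on finite sets of indices. In both cases (ii) follows.

Conversely, assume (i) and (ii). Let $\vp\in\F(D)$ and $v=|\vp|/u$, and define
$\sigma$ by $\tau(\sigma)=2^{j_0}$. On $W=\{h<\sigma+1\}$ we have
$u\approx1$, with constants which may depend on $\sigma$. By Lemma
\ref{L:loc}, and by \eqref{pt} with $z=v$,
\[
\int_Wv^pg^p\le C\int_W|Xv|^p\le C_\ve\int_W\E(v)+C\ve\int_Wv^pg^p .
\]
Choosing $\ve$ small and using \eqref{gs}, we conclude that
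\begin{equation}\label{far}
\int_W\big(|X\vp|^p+|\vp|^pg^p\big)\le C\,I_\omega(\vp).
\end{equation}
Let $\vp_1=\min\{1,(h-\sigma)_+\}\,\vp$ and $\vp_0=\vp-\vp_1$. We have
$\vp_1=\vp$ outside $W$, and $U(G)|XG|^p\le Cg^p$ on $W$. Hence \eqref{far} implies
\[
\int|X\vp_0|^p+I_\omega(\vp_1)\le C\,I_\omega(\vp).
\]
Now
\[
|\vp|\le|\vp_0|+(|\vp_1|-2\vp_1^*)_++2\vp_1^* .
\]
The first two terms belong to $\F(D)$. By (i) and Theorem \ref{T:main}, their
norms in $L^q(\mu)$ are at most $CI_\omega(\vp)^{1/p}$.

For the third term write $\vp_1^*=uF(h)$, and note that $F=0$ on
$(0,\sigma]$. Put $c_j=2^{-j}\sup_{T_j}F^p$. Then
\[
\Big(\int(\vp_1^*)^q\,d\mu\Big)^{p/q}\le
\Big(\sum_{j\ge j_0}(c_j\beta_j)^{q/p}\Big)^{p/q}
\le\|(\beta_j)_{j\ge j_0}\|_{\ell^\kappa}\sum_{j\ge j_0}c_j .
\]
The last step uses $\ell^1\subset\ell^{q/p}$ if $q\ge p$, and H\"older's
inequality if $q<p$. By Lemma \ref{L:1d}(i) and \eqref{PS},
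$\sum c_j\le CI_\omega(\vp_1)\le CI_\omega(\vp)$. This proves \eqref{main}.
\end{proof}

\begin{remark}\label{R:dense}
By mollification, $\F(D)$ may be replaced by $C_0^\infty(D\setminus\{x\})$
in \eqref{main} and in (i). In case (a) of Definition \ref{D:G} it may also be
replaced by $C_0^\infty(D)$, if we set $\mu(\{x\})=0$. Indeed, the functions
$\chi_i=\min\{1,(2-G/i)_+\}$ vanish near $x$, increase to $1$ elsewhere, and
satisfy $\int|X\chi_i|^p=i^{1-p}$ for $i>a$ by \eqref{flux}. So one can apply
the inequality to $\chi_i\vp$ and let $i\to\infty$. The functions $1-\chi_i$
show that $\{x\}$ has zero capacity.
\end{remark}

\begin{remark}\label{R:series}
In case (a), with $a$ large, the function $\omega=t^\gamma(\log t)^{1/p}$
satisfies \eqref{om} and \eqref{om2}. For this choice, as $t\to\infty$,
\[
t^pU(t)=\gamma^p+\frac{\gamma^{p-1}+o(1)}{2\log^2t},\qquad
\tau\approx\log\log t .
\]
So Theorem \ref{T:crit} also describes the remainders which survive after a
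logarithmic term has been subtracted as well.
\end{remark}

In the next three corollaries $\omega=t^\gamma$, so that $I_\omega=I$. The
first is the criterion stated in the introduction. As usual,
${\rm cap}_p(K,D)$ is the infimum of $\int|X\vp|^p$ over all
$\vp\in C_0^\infty(D)$ with $\vp\ge1$ on $K$.

\begin{corollary}\label{C:metric}
Let $1<p<Q(x)$ and $q\ge p$, and let $G=\Gamma$ on $\Om=\{\Gamma>a\}$. Let $D$
be open, $x\in D\subset\Om$, and let $\mu$ be a Radon measure on $D$. Then
\eqref{rem} holds if and only if \eqref{c1} and \eqref{c2} hold.

Suppose moreover that $q=p$, that $d\mu=V\,dy$, and that $D$ is a domain with
uniformly $(X,p)$-fat complement. Then \eqref{c1} may be replaced by
\[
\sup_{B\in\mathcal W}\ \sup_{K\subset2B\ {\rm compact}}\
\frac{\int_KV\,dy}{{\rm cap}_p(K,D)}<\infty,
\]
where $\mathcal W$ is the Whitney decomposition of \cite[Lemma 4.2]{DGP}.
\end{corollary}

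\begin{proof}
Each of \eqref{rem} and \eqref{c1} forces $\mu(\{x\})=0$, so Remark
\ref{R:dense} applies. Condition (i) of Theorem \ref{T:crit} is equivalent to
\eqref{c1}. This is Maz'ya's theorem \cite[Section 2.3]{Ma}, and it follows from
the truncation estimate
\[
\sum_{i\in\mathbb Z}2^{ip}\,{\rm cap}_p(\{|\vp|\ge2^i\},D)\le C\int|X\vp|^p .
\]
Summing a geometric series, we see that (ii) is equivalent to
\[
\limsup_{\sigma\to\infty}\ \sigma\Big(\int_{\{h>\sigma\}}G^{\gamma q}\,d\mu\Big)^{p/q}<\infty .
\]
By \eqref{size} we have $h=\nu\log(1/d_x)+O(1)$ and
$G^{\gamma q}\approx d_x^{(p-Q(x))q/p}$ near $x$, so this is \eqref{c2}. The
last assertion follows from \cite[Theorem 4.3]{DGP}, which states that the
localized condition is equivalent to \eqref{tr}.
\end{proof}

We give two examples with $q=p$. If $\Rn\setminus D$ is uniformly
$(X,p)$-fat, then $V={\rm dist}(\cdot,\partial D)^{-p}$ is admissible, by
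\cite[Theorem 4.1]{DGP}. Next, $V=d_x^{-p}$ satisfies \eqref{tr} by
\cite[Corollary 4.7 and Remark 4.8]{DGP}. Hence, for a measurable set
$Z\subset D$, the weight $d_x^{-p}\chi_Z$ is admissible if and only if
\[
\int_{Z\cap B(x,r)}d_x^{-Q(x)}\,dy=O\Big(\frac1{\log(1/r)}\Big),\qquad r\to0 .
\]
This identifies the sets on which the sharp Hardy weight can be increased by
a multiple of $d_x^{-p}$.

\begin{corollary}\label{C:HS}
Let $1<p<Q(x)$, $0\le b\le p$ and $q=p\,\frac{Q(x)-b}{Q(x)-p}$. Let $G=\Gamma$
on $\Om=B_X(x,R)$, with $R$ sufficiently small. Then the inequality
\[
\Big(\int_\Om\frac{|\vp|^q}{d_x^b\,|\log d_x|^\theta}\,dy\Big)^{p/q}
\le C\,I(\vp),\qquad\vp\in C_0^\infty(\Om),
\]
holds if and only if $\theta\ge1+q/p$.
\end{corollary}

\begin{proof}
We have $|B(x,r)|\approx r^{Q(x)}$ and $h=\nu\log(1/d_x)+O(1)$. It follows that
$\beta_j\approx2^{j(1+(1-\theta)p/q)}$ for large $j$. So (ii) holds exactly
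when $\theta\ge1+q/p$.

It remains to check (i) for $d\mu=d_x^{-b}dy$. Some coefficient $a_I$ with
$d(I)=Q(x)$ does not vanish near $x$. For $y$ near $x$ and small $r$, the terms
of higher degree in $\Lambda(y,r)$ are therefore negligible, and
$|B(y,\ve r)|\ge c\,\ve^{Q(x)}|B(y,r)|$ for $0<\ve\le1$. Together with
\eqref{poi}, this gives the Sobolev inequality on $\Om$ with the exponent
$p^*=\frac{pQ(x)}{Q(x)-p}$, see \cite[Theorem 5.1]{HK} or \cite{CCL}. Now (i)
follows from \eqref{tr} for $V=d_x^{-p}$ and from
\[
\int\frac{|\vp|^q}{d_x^b}\le\Big(\int\frac{|\vp|^p}{d_x^p}\Big)^{b/p}
\Big(\int|\vp|^{p^*}\Big)^{1-b/p}.\qedhere
\]
\end{proof}

\begin{corollary}\label{C:grad}
Let $1<p<\infty$, let $G$ be a singular solution in $\Om$, and let
$0\le V\in L^\infty(\Om)$. Then $\int V|X\vp|^p\le C\,I(\vp)$ for all
$\vp\in\F(\Om)$ if and only if
\[
\sup_{j\ge0}\ 2^j\int_{\{2^j\le h<2^{j+1}\}}V\,\frac{|XG|^p}{G}\,dy<\infty .
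\]
\end{corollary}

\begin{proof}
For necessity take $\vp=uF_j(h)$, and note that
$|X\vp|^p=\gamma^p|XG|^p/G$ on $\{h\in T_j\}$. For sufficiency, \eqref{pt}
with $z=v$ gives $|X\vp|^p\le Cu^p\E(v)+C|\vp|^pg^p$. The measure $Vg^pdy$
satisfies (i) with $q=p$ because $I\ge0$, and it satisfies (ii) by assumption.
Now use \eqref{gs} and Theorem \ref{T:crit}.
\end{proof}

\section{Remainder terms with sharp constants}\label{S:sc}

In this section $\omega=t^\gamma$ and $q=p$. We begin with the leading
constants in \cite[Theorem 5.1 and Corollary 5.2]{DGP}.

\begin{corollary}\label{C:lead}
Let $G$ be a singular solution in $\Om$. Then $I\ge0$ on $\F(\Om)$, and the
constant $\gamma^p$ in \eqref{I} cannot be increased in any neighborhood of
$x$. If $p<Q(x)$ and $G=\Gamma$, the same is true of the inequality
\[
\Big(\frac{Q(x)-p}{p}\Big)^p\int|\vp|^p\,\frac{|X\rho_x|^p}{\rho_x^p}
\le\int|X\vp|^p .
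\]
\end{corollary}

\begin{proof}
Nonnegativity follows from \eqref{gs}. For $d\mu=g^pdy$ we have $\beta_j=4^j$
for large $j$, by \eqref{flux}. So \eqref{main} fails for this measure on
every $D$. The second assertion follows from \eqref{dict}, since
$rE'(r)/E(r)$ is at least $\nu$ and tends to $\nu$ as $r\to0$, while
$\gamma\nu=(Q(x)-p)/p$.
\end{proof}

Because $\lambda$ is arbitrary in Theorem \ref{T:split}, we can also find the
best constant in the remainder, for measures with no symmetry. For radial
weights in $\Rn$ this constant was found in \cite{BFT}.

\begin{theorem}\label{T:sharp}
Let $1<p<\infty$, and let $G$ be a singular solution normalized by
\eqref{flux}. Let $\mu$ be a Radon measure on $\Om\setminus\{x\}$ such that
$\bT(\sigma)\to0$ and
\[
\sigma\int_{\{h>\sigma\}}G^{p-1}\,d\mu\ \to\ L<\infty
\qquad\text{as }\sigma\to\infty .
\]
Then the best constant in $\int|\vp|^pd\mu\le C\,I(\vp)$,
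$\vp\in\F(\Om_\sigma)$, satisfies
\[
\lim_{\sigma\to\infty}\bA(\sigma)^p=2\Big(\frac p{p-1}\Big)^{p-1}L .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{T:split} it suffices to find the limit of $\bR(\sigma)^p$.
Put $\mathcal M(s)=\int_{\{h>s\}}G^{p-1}d\mu$. Let $\vp=uF(h)\ge0$ be radial,
with $\supp F\subset(\sigma,\infty)$. By Fubini's theorem, \eqref{gs} and
\eqref{flux},
\[
\int\vp^p\,d\mu=\int_0^\infty(F^p)'\mathcal M\,ds,\qquad
I(\vp)=\int_0^\infty\mathcal R(\gamma F,\pm F')\,ds .
\]
The sign is $+$ in case (a) and $-$ in case (b). Let
$b=\frac12p(p-1)\gamma^{p-2}$, so that $\mathcal R(\gamma,\eta)=(b+o(1))\eta^2$
as $\eta\to0$. We must show that $\bR(\sigma)^p\to p^2L/b=2\gamma^{1-p}L$.

Given $\ve\in(0,b)$, there is $\delta>0$ such that
$\mathcal R(\gamma,\eta)\ge(b-\ve)\eta^2$ for $|\eta|\le\delta$. By convexity,
$\mathcal R(\gamma,\eta)\ge c_\ve|\eta|$ for $|\eta|>\delta$. Let
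$Y=\int pF^{p-1}|F'|\,ds/s$. Integration by parts gives
$\int F^ps^{-2}ds\le Y$. We split the integral $Y$ according to whether or not
$|F'|\le\delta F$, and use the Cauchy-Schwarz inequality on the first part. This gives
\[
Y\le p\Big(\frac{I(\vp)}{b-\ve}\Big)^{1/2}Y^{1/2}+\frac{p}{c_\ve\sigma}\,I(\vp),
\qquad\text{so}\qquad
Y\le\Big(\frac{p^2}{b-\ve}+\frac{2p}{c_\ve\sigma}\Big)I(\vp).
\]
Since $\int\vp^pd\mu\le Y\sup_{s\ge\sigma}s\mathcal M(s)$, we obtain
$\limsup\bR(\sigma)^p\le p^2L/b$.

For the opposite inequality, fix a nonzero $\eta\in C_0^\infty(0,1)$ with
$\eta\ge0$, and let $N\ge1$. Put
\[
F_0(s)=s^{1/p}\,\eta(N^{-1}\log s)^2,\qquad w=F_0^{p/2},\qquad F(s)=F_0(s/\sigma).
\]
The function $F_0^{p-2}|F_0'|^2$ is bounded on $\{F_0>0\}$. By dominated
convergence, as $\sigma\to\infty$,
\[
\sigma I(\vp)\to\frac{4b}{p^2}\int|w'|^2\,ds,\qquad
\sigma\int\vp^p\,d\mu\to L\int\frac{(F_0^p)'}{s}\,ds=L\int\frac{w^2}{s^2}\,ds .
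\]
As $N\to\infty$, the quotient $\int w^2s^{-2}ds\big/\int|w'|^2ds$ tends to $4$.
Hence $\liminf\bR(\sigma)^p\ge p^2L/b$.
\end{proof}

We close with an example. In a group of Heisenberg type of homogeneous
dimension $Q>p$, the fundamental solution is a multiple of $N^{-\nu}$, where
$N$ is Kaplan's gauge \cite{CDG3}. The Hardy weight contains the factor
$|XN|^p$, which vanishes on the center of the group. The remainder does not
need this factor. Let $c(R)$ be the largest constant such that
\[
\int|X\vp|^p\ \ge\ \Big(\frac{Q-p}{p}\Big)^p\int|\vp|^p\,\frac{|XN|^p}{N^p}
+c(R)\int\frac{|\vp|^p}{N^p\log^2N}
\]
for all $\vp\in C_0^\infty(\{N<R\})$, and let $\theta$ be the mean of $|XN|^p$
over $\{N<1\}$. For $d\mu=N^{-p}(\log N)^{-2}dy$ we have $\bT(\sigma)\to0$,
because $V=N^{-p}$ satisfies \eqref{tr}. Polar coordinates and \eqref{flux} give
$L=\nu^{2-p}/\theta$. Theorem \ref{T:sharp} therefore yields
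\[
\lim_{R\to0}c(R)=\theta\ \frac{p-1}{2p}\Big(\frac{Q-p}{p}\Big)^{p-2}.
\]

\end{document}
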